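# Uniform decay rates and the massless electron limit of the bipolar Vlasov–Poisson–Boltzmann equations in the whole space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hard-sphere bipolar Vlasov–Poisson–Boltzmann (bVPB) system in $\mathbb R^3$ with electron-to-ion mass ratio $\varepsilon^2$, keeping the ion–electron collisions. We prove that the Maxwellian is stable, with a threshold and a decay estimate $C(1+t)^{-3/4}$ independent of $\varepsilon$. As $\varepsilon\to0$, the ions converge to the solution of the modified Vlasov–Poisson–Boltzmann (mVPB) system uniformly for $t\ge0$. The rate is $\varepsilon^{1/2}$ for general data and $\varepsilon^{3/4}$ when the electrons start in the Boltzmann state. The rate $\varepsilon^{3/4}$ is sharp. It is attained at times of order $1/\varepsilon$, when the error is as large as the perturbation itself.

**Key words.** Bipolar Vlasov–Poisson–Boltzmann system, modified Vlasov–Poisson–Boltzmann system, massless electron limit, optimal convergence rates.

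**Mathematics Subject Classification.** 76P05, 82C40, 82D10.

## 1. Introduction

Consider ions of mass $1$ and electrons of mass $\varepsilon^2$, which carry opposite unit charges and collide as hard spheres. With electron velocities measured in units of $1/\varepsilon$, the bVPB system reads

$$
\begin{aligned}
&\partial_tF_++v\cdot\nabla_xF_++\nabla_x\Phi\cdot\nabla_vF_+=Q(F_+,F_+)+\varepsilon^{-1}Q_+(F_+\otimes F_-),\\
&\varepsilon\partial_tF_-+v\cdot\nabla_xF_--\nabla_x\Phi\cdot\nabla_vF_-=Q(F_-,F_-)+Q_-(F_+\otimes F_-),\\
&\Delta_x\Phi=\int(F_+-F_-)\,dv,\qquad F_\pm|_{t=0}=F_{\pm,0},
\end{aligned}\tag{1.1}
$$

for $x,v\in\mathbb R^3$. Here $Q$ is the usual hard-sphere operator. To define $Q_\pm$, let $v$ be an ion velocity, $w$ a scaled electron velocity, and $\omega\in\mathbb S^2$. Put $u=w-\varepsilon v$, $b=|u\cdot\omega|$ and

$$
\mathsf R(v,w)=(v',w')=\Big(v+\frac{2\varepsilon(u\cdot\omega)\omega}{1+\varepsilon^2},\ w-\frac{2(u\cdot\omega)\omega}{1+\varepsilon^2}\Big).
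$$

The map $\mathsf R$ is an orthogonal reflection of $\mathbb R^6$ which preserves $b$ and $v+\varepsilon w$. For a function $K(v,w)$,

$$
Q_+K=\iint b\,(K\circ\mathsf R-K)\,d\omega\,dw,\qquad Q_-K=\iint b\,(K\circ\mathsf R-K)\,d\omega\,dv .
$$

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. If one assumes the Boltzmann relation $F_-=e^{-\Phi}M$ and drops the ion–electron collisions, one obtains the mVPB system

$$
\partial_tF+v\cdot\nabla_xF+\nabla_x\Phi^0\cdot\nabla_vF=Q(F,F),\qquad \Delta_x\Phi^0=\int F\,dv-e^{-\Phi^0}.\tag{1.2}
$$

Global solutions near a Maxwellian were constructed by Guo [9], and decay rates in $\mathbb R^3$ were obtained in [6, 15]. Li, Yang and Zhong [12] analysed the spectra of (1.1) with $\varepsilon=1$ and of (1.2). They found the optimal rate $(1+t)^{-3/4}$ for both, and passed from one model to the other only formally. The mVPB system has since been studied in its own right [13, 16]. Mixtures with a fixed mass ratio are treated in [2, 5], and the formal expansion of $Q_\pm$ in $\varepsilon$ is given in [4].

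The Boltzmann relation was justified for fluid models in [8]. At the kinetic level, Bardos, Golse, Nguyen and Sentis [1] derived it under regularity assumptions on the solutions. Herda [10] treated magnetized electrons with Fokker–Planck collisions. The closest work is that of Flynn and Guo [7], who proved the massless electron limit for the Vlasov–Poisson–Landau system on the torus, on a finite time interval.

This paper asks whether the decay theory for (1.1) survives as $\varepsilon\to0$, and for how long (1.2) describes the plasma. There are two difficulties. Every nonlinear electron term, and the action of the electrons on the ions, carries a factor $1/\varepsilon$. Also, there is no spectral gap in $\mathbb R^3$, so the slow energy exchange between the species competes with the algebraic decay.

We subtract from the electrons the Boltzmann state determined by the ions alone; a related intermediate potential is used in [7]. The linear energy then splits exactly, and each singular nonlinear term contains a strongly damped factor. Ion–electron collisions are estimated through their own Dirichlet form, which costs no derivative. At low frequencies the Joule heating term needs a normal form. We also use Kawashima's compensating functions [11], in the Fourier form of [6], and Schonbek's Fourier splitting [14].

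Section 2 states the results. Section 3 treats the collision operators and the linear dissipation. Section 4 proves uniform existence and decay, and Section 5 proves the limit and its optimality.

**Notations.** Let $X=L^2(M^{-1}dv)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$. Put $\langle v\rangle=(1+|v|^2)^{1/2}$ and

$$
|f|_\nu=|\langle v\rangle^{1/2}f|,\qquad |f|_-=|\langle v\rangle^{-1/2}f|,\qquad |f|_k=\sum_{l\le k}|\nabla_v^lf|,\qquad |f|_{\rm m}=\sum_{|\beta|\le3}\Big|\int v^\beta f\,dv\Big|.
$$

Integration by parts gives $|\langle v\rangle^kf|\lesssim|f|_k$. Double bars denote the corresponding $L^2_x$ norms, and $H^k$ controls all $(x,v)$-derivatives $\partial^\mu$ of order $|\mu|\le k$ in $L^2_xX$. With $\chi=(|v|^2-3)M/\sqrt6$, we write

$$
n_f=\int f\,dv,\quad m_f=\int vf\,dv,\quad q_f=\langle f,\chi\rangle,\quad Pf=n_fM+m_f\cdot vM+q_f\chi,\quad f^\perp=f-Pf .
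$$

We set $f\oplus g=f\otimes M+M\otimes g$ and $\nabla=\nabla_x$. The Fourier variable is $\xi$, and $\kappa=|\xi|^2/\langle\xi\rangle^2$. Unless indicated otherwise, constants are independent of $\varepsilon,\delta,t,\xi$.

## 2. Main results

### 2.1. bVPB system

The operator $Lf=Q(f,M)+Q(M,f)$ is self-adjoint on $X$, and its null space is the range of $P$. We use the classical facts [3, 9]

$$
-\langle Lf,f\rangle\ge c|f^\perp|_\nu^2,\qquad |Q(f,g)|_-\lesssim|f|_\nu|g|+|f||g|_\nu,\qquad PQ(f,f)=0,\tag{2.1}
$$

together with the Leibniz rule $\partial_vQ(f,g)=Q(\partial_vf,g)+Q(f,\partial_vg)$.

For $F_+-M$ small in $H^2$, a contraction argument gives a unique small solution $\phi\in H^4_x$ of

$$
\Delta\phi=\int F_+\,dv-e^{-\phi}.\tag{2.2}
$$

Define $a=e^{-\phi}-1$, $r=a+\phi$, and new unknowns $f,g,\psi$ by

$$
F_+=(1+r)M+f,\qquad F_-=e^{-\phi}M+g,\qquad \Phi=\phi+\psi .
$$

Both potentials are then linear in the unknowns:

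$$
\phi=-(1-\Delta)^{-1}n_f,\qquad -\Delta\psi=n_g .
$$

System (1.1) becomes

$$
\partial_tf+v\cdot\nabla f-v\cdot\nabla\phi\,M-Lf=S_+,\tag{2.3}
$$

$$
\varepsilon\partial_tg+v\cdot\nabla g+v\cdot\nabla\psi\,M-Lg=\varepsilon\partial_t(\phi-r)M+S_-,\tag{2.4}
$$

where

$$
\begin{aligned}
S_+&=v\cdot\nabla\psi\,M-\partial_tr\,M+N_++\varepsilon^{-1}Q_+(f\oplus g+H),\\
S_-&=N_-+Q_-(f\oplus g+H),\\
N_+&=-v\cdot\nabla r\,M+r\,v\cdot\nabla\Phi\,M-\nabla\Phi\cdot\nabla_vf+rLf+Q(f,f),\\
N_-&=\nabla\Phi\cdot\nabla_vg-a\,v\cdot\nabla\psi\,M+aLg+Q(g,g),\\
H&=a\,(f\oplus g)+(f+\phi M)\otimes g .
\end{aligned}
$$

The terms $N_\pm$ and $Q_\pm K$ have zero mass. Put $j=m_g-\varepsilon m_f$ and $\theta=q_f-q_g$. The two continuity equations give

$$
\varepsilon\,\partial_t\Delta\Phi=\operatorname{div}j,\qquad (e^{-\phi}-\Delta)\partial_t\phi=\operatorname{div}m_f,\qquad \partial_tr=-a\,\partial_t\phi .\tag{2.5}
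$$

We assume that the initial data are nonnegative and satisfy

$$
\sum_\pm\Big(\|F_{\pm,0}-M\|_{H^2}+\sup_\xi\big|\widehat{F_{\pm,0}-M}\big|\Big)+\|\nabla\Phi(0)\|+\sup_\xi\big|\widehat{\nabla\Phi}(0)\big|\le\delta .\tag{2.6}
$$

The last term is finite, for example, when the charge density has zero integral and a finite first absolute moment. Since $\|r\|_{L^1}\lesssim\|\phi\|^2$, the same norms of $(f,g,\nabla\psi)(0)$ are $O(\delta)$.

**Theorem 2.1.** *There are $\varepsilon_0,\delta_0,C>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and (2.6) holds with $\delta\le\delta_0$, then (1.1) has a unique small global $H^2$ solution, and*

$$
\sum_\pm\|F_\pm(t)-M\|_{H^2}+\|\nabla\Phi(t)\|_{H^3_x}\le C\delta(1+t)^{-3/4},
$$

$$
\int_0^\infty\Big(\|F_--e^{-\phi}M\|_{L^6_xX}^2+\|\nabla(\Phi-\phi)\|^2\Big)dt\le C\varepsilon\delta^2 .
$$

### 2.2. The mVPB limit

From now on $(F,\Phi^0)$ is the solution of (1.2) with $F(0)=F_{+,0}$.

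**Theorem 2.2.** *Let the assumptions of Theorem 2.1 hold, and let $\|F_{+,0}-M\|_{H^4}\le\delta$. Then*

$$
\sup_{t\ge0}\|F_+(t)-F(t)\|\le C\delta\varepsilon^{1/2}.
$$

*If in addition $F_{-,0}=e^{-\Phi^0(0)}M$, then*

$$
\sup_{t\ge0}\|F_+(t)-F(t)\|\le C\delta\varepsilon^{3/4},\qquad
\sup_{t\ge0}\Big(\|F_--e^{-\Phi^0}M\|+\|\nabla(\Phi-\Phi^0)\|\Big)\le C\delta\varepsilon^{1/2}.
$$

**Theorem 2.3.** *Given $d_0,r_0>0$, there are $c,K>0$ such that the following holds for all sufficiently small $\delta$ and $\varepsilon$. Let the data be as in either part of Theorem 2.2, with*

$$
\inf_{|\xi|\le r_0}\Big|\int(|v|^2-5)\,\widehat{F_{+,0}-M}\,dv\Big|\ge d_0\delta .
$$

*Then at some time $t\in[K/\varepsilon,2K/\varepsilon]$,*

$$
\|F_+(t)-F(t)\|\ge c\,\delta\varepsilon^{3/4}\qquad\text{and}\qquad\|F_+(t)-F(t)\|\ge c\,\|F(t)-M\| .
$$

**Remark 2.4.** The datum $F_{+,0}=M+c_1\delta e^{-|x|^2}\chi$, with $c_1$ small and $F_{-,0}=e^{-\Phi^0(0)}M$, satisfies these assumptions for suitable $d_0,r_0$. The uniform exponent $3/4$ in Theorem 2.1 cannot be improved: a better one would pass to the limit and contradict the lower bound for (1.2) in [12]. All three theorems are perturbative, and we do not claim that the rates $\varepsilon^{1/2}$ are sharp.

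## 3. Analysis of the linear system

### 3.1. Ion–electron collisions

Define

$$
[K,K']=\frac12\iiint b\,\frac{(K\circ\mathsf R-K)\overline{(K'\circ\mathsf R-K')}}{M\otimes M}\,d\omega\,dv\,dw,\qquad [K]=[K,K]^{1/2}.
$$

Since $\mathsf R$ preserves $b$, $M\otimes M$ and Lebesgue measure,

$$
\langle Q_+K,h\rangle=-[K,h\otimes M],\qquad \langle Q_-K,h\rangle=-[K,M\otimes h].\tag{3.1}
$$

**Lemma 3.1.** *For small $\varepsilon$ and each fixed polynomial $p$,*

$$
[f\otimes g]\lesssim|f||g|_\nu+\varepsilon^{1/2}|f|_\nu|g|,\qquad [pM\otimes M]\lesssim\varepsilon,\tag{3.2}
$$

$$
|Q_-(f\otimes M)|_2\lesssim\varepsilon|f|,\qquad |Q_+(M\otimes g)|\lesssim\varepsilon|g|,\tag{3.3}
$$

$$
|Q_+(f\otimes g)|_-\lesssim\varepsilon|f|_2|g|_\nu,\qquad |Q_+(f\otimes M)|_-+|Q_+(f\otimes\chi)|_-\lesssim\varepsilon^2|f|_3 .\tag{3.4}
$$

*Proof.* The bounds (3.2) follow from $b\le|w|+\varepsilon|v|$ and $|v'-v|\le2\varepsilon b$.

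Let $\gamma=(1+\varepsilon^2)/(1-\varepsilon^2)$. In the gain term of $Q_-(f\otimes M)$, change variables $v\mapsto v'$ at fixed $(w,\omega)$. With $s=v\cdot\omega$ and $\tau=w\cdot\omega$, this gives

$$
Q_-(f\otimes M)=M(w)\iint b\,k(s,\tau)f(v)\,d\omega\,dv,\qquad k=\gamma^2\exp\frac{2\varepsilon(\tau-\varepsilon s)(s-\varepsilon\tau)}{(1-\varepsilon^2)^2}-1 .
$$

For $l\le2$ we have $|\partial_\tau^lk|\lesssim\varepsilon e^{(s^2+\tau^2)/16}$. Also $|\nabla_wb|\le1$, and $\nabla_w^2b$ is a measure on $\mathbb S^2$ of mass $O(1/|u|)$. Hence the derivatives of order at most two are bounded by

$$
C\varepsilon\langle w\rangle^3M(w)e^{|w|^2/16}\int\big(\langle v\rangle+|w-\varepsilon v|^{-1}\big)e^{|v|^2/16}|f(v)|\,dv .
$$

Minkowski's inequality gives the first bound in (3.3). The second is its adjoint, by (3.1).

For (3.4), write $f=f_1+f_2$ with a smooth cutoff, where $f_1$ is supported in $\varepsilon|v|\le2$ and $f_2$ in $\varepsilon|v|\ge1$. We have $|f_2|_\nu\lesssim\varepsilon^l|f|_{l+1}$ for $l=1,2$. Thus (3.1) and (3.2) give the required bounds for $f_2$.

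For $f_1$, change variables $w\mapsto w'$ in the gain term:

$$
Q_+(f_1\otimes g)=\iint b\,g(w)\big(\gamma^2f_1(v-\zeta)-f_1(v)\big)\,d\omega\,dw,\qquad \zeta=\frac{2\varepsilon(u\cdot\omega)\omega}{1-\varepsilon^2}.
$$

For $0\le s\le1$, the map $v\mapsto\tilde v=v-s\zeta$ is affine with Jacobian close to $1$. When $\varepsilon|\tilde v|\le2$, we have $b\lesssim\langle w\rangle$ and $|v|^2-|\tilde v|^2\lesssim\langle w\rangle+\varepsilon^2|w|^2$. So for $A$ supported in $\varepsilon|v|\le2$ and $l\le3$,

$$
|b^lA(v-s\zeta)|\lesssim e^{|w|^2/8}|A| .
$$

Since $\int|g(w)|e^{|w|^2/8}dw\lesssim|g|$, Taylor's formula at first order gives the first bound in (3.4).

If $g=M$ or $g=\chi$, expand to second order. The function $\iint b\,(u\cdot\omega)\omega\,g\,d\omega\,dw$ is odd and locally Lipschitz in $\varepsilon v$. The first-order term is therefore $O(\varepsilon^2|v||\nabla_vf_1|)$, and the other terms have norm $O(\varepsilon^2|f_1|_2)$. ∎

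We shall often use the following consequences, where $\langle\!\langle g\rangle\!\rangle=|g^\perp|_\nu+|m_g|+\varepsilon|q_g|$:

$$
|Q_+K|_{\rm m}\lesssim\varepsilon[K],\qquad |Q_-K|_{\rm m}\lesssim[K],\qquad |Q_+(M\otimes g)|_-\lesssim\varepsilon\langle\!\langle g\rangle\!\rangle .\tag{3.5}
$$

**Lemma 3.2.** *There is $K_0$ with $K_0\circ\mathsf R=K_0$ such that*

$$
Pf\oplus Pg=K_0+M\otimes(j\cdot wM)+\theta\,\chi\otimes M .\tag{3.6}
$$

*Moreover $[Pf\oplus Pg]\simeq|j|+\varepsilon|\theta|$, and*

$$
|j|+\varepsilon|\theta|\lesssim[f\oplus g]+\varepsilon|f^\perp|_\nu+|g^\perp|_\nu .\tag{3.7}
$$

*Proof.* Formula (3.6) follows from the invariance of $1$, $v+\varepsilon w$ and $|v|^2+|w|^2$. Its last two terms are orthogonal for $[\cdot,\cdot]$, by parity in $(v,w)$. As $\varepsilon\to0$,

$$
w'-w\to-2(w\cdot\omega)\omega,\qquad \varepsilon^{-1}(|v'|^2-|v|^2)\to4(w\cdot\omega)(v\cdot\omega).
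$$

This gives the equivalence.

Put $Y=Pf\oplus Pg$. By (3.3), (3.4) and (3.6), $|Q_+Y|_-\lesssim\varepsilon[Y]$. Hence

$$
[Y]^2=[f\oplus g,Y]-[f^\perp\otimes M,Y]-[M\otimes g^\perp,Y]\lesssim\big([f\oplus g]+\varepsilon|f^\perp|_\nu+|g^\perp|_\nu\big)[Y].\qquad∎
$$

**Lemma 3.3.** *The operator $Z=\nabla_v+\varepsilon\nabla_w$ commutes with composition by $\mathsf R$, and $\nabla_v^kQ_+K=Q_+(Z^kK)$. For $k=1,2$,*

$$
\langle\nabla_w^kQ_-(M\otimes g),\nabla_w^kg\rangle\le C\sum_{l<k}|\nabla_w^lg|_\nu|\nabla_w^kg|_\nu,\tag{3.8}
$$

$$
|\nabla_w^kQ_-(f\otimes g)|_-\lesssim\sum_{l+l'\le k}\big(|\nabla_v^lf||\nabla_w^{l'}g|_\nu+\varepsilon^{1/2}|\nabla_v^lf|_\nu|\nabla_w^{l'}g|\big).\tag{3.9}
$$

*Proof.* The translations generated by $Z$ fix $u$ and commute with $\mathsf R$. This proves the first assertion.

Next, $\nabla_w(K\circ\mathsf R)=((A_\omega\nabla_w+\varepsilon B_\omega\nabla_v)K)\circ\mathsf R$. Here $A_\omega=I-2\omega\otimes\omega/(1+\varepsilon^2)$ has norm at most $1$, and $B_\omega$ is bounded. When we differentiate $b\,(K\circ\mathsf R-K)$, one derivative of $b$ is bounded. The term with two derivatives of $b$ vanishes, because it is supported on $\{u\cdot\omega=0\}$, where $\mathsf R$ is the identity. The Cauchy–Schwarz inequality and the invariance of $M\otimes M$ now give (3.9).

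In (3.8), put $G=\nabla_w^kg/M$. The only term with $k$ derivatives on both copies of $g$ is

$$
\iiint b\,(M\otimes M)\big(A_\omega^{\otimes k}G(w')-G(w)\big)\cdot G(w),
$$

which is nonpositive by the Cauchy–Schwarz inequality. The other terms are bounded as in (3.9). ∎

### 3.2. Dissipation at each frequency

In this subsection all functions are Fourier transformed in $x$, and hats are omitted. Put

$$
e_+=|f|^2+\langle\xi\rangle^2|\phi|^2,\qquad e_-=|g|^2+|\xi\psi|^2,\qquad e=e_++e_- .
$$

**Lemma 3.4 (Ions).** *Let $f$ solve (2.3) with an arbitrary source $S$ and $\phi=-n_f/\langle\xi\rangle^2$. Then*

$$
\tfrac12\partial_te_+-\langle Lf,f\rangle=\operatorname{Re}\langle S,f-\phi M\rangle .\tag{3.10}
$$

*There is a quadratic form $I_+=O(|f|^2)$ such that*

$$
\partial_tI_++c\kappa|Pf|^2\le C\big(|f^\perp|^2+|S|_{\rm m}^2\big).\tag{3.11}
$$

*Proof.* Identity (3.10) follows from the continuity equation. The moments $\Theta=\int(v\otimes v-\frac13|v|^2I)f\,dv$ and $\Lambda=\int(|v|^2-5)vf\,dv$ depend only on $f^\perp$. Dropping the subscript $f$, we have

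$$
\begin{aligned}
\partial_tn+i\xi\cdot m&=O(|S|_{\rm m}),\\
\partial_tm+i\xi\big(n-\phi+\sqrt{2/3}\,q\big)&=O(|\xi||f^\perp|+|S|_{\rm m}),\\
\partial_tq+i\sqrt{2/3}\,\xi\cdot m&=O(|\xi||f^\perp|+|S|_{\rm m}),\\
\partial_t\Theta+i\big(\xi\otimes m+m\otimes\xi-\tfrac23(\xi\cdot m)I\big)&=O(\langle\xi\rangle|f^\perp|+|S|_{\rm m}),\\
\partial_t\Lambda+\tfrac{10}{\sqrt6}\,i\xi q&=O(\langle\xi\rangle|f^\perp|+|S|_{\rm m}).
\end{aligned}\tag{3.12}
$$

Take

$$
I_+=\langle\xi\rangle^{-2}\operatorname{Re}\big(\Lambda\cdot\overline{i\xi q}+\Theta:\overline{i\xi\otimes m}+\eta\,m\cdot\overline{i\xi n}\big).
$$

The derivatives of the first two terms give $-c\kappa(|q|^2+|m|^2)$. The third gives $-\eta\kappa|n|^2+C\eta\kappa(|q||n|+|m|^2)$. All other terms are $O\big((\kappa^{1/2}|Pf|+|f^\perp|)(|f^\perp|+|S|_{\rm m})\big)$. A small $\eta$ gives (3.11). ∎

**Lemma 3.5 (Electrons).** *Solutions of (2.3)–(2.4) satisfy*

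$$
\tfrac12\partial_te_--\varepsilon^{-1}\langle Lg,g\rangle=\operatorname{Re}\big\{\varepsilon^{-1}\langle S_-,g\rangle-i\xi\psi\cdot\overline{m_f}-\partial_tr\,\overline{n_g}\big\}.\tag{3.13}
$$

*There is a quadratic form $I_-=O(e_-+\varepsilon^2|f|^2)$, vanishing when $g=0$, such that*

$$
\begin{aligned}
\varepsilon\partial_tI_-+c\big(\kappa|q_g|^2+\langle\xi\rangle^2|\xi\psi|^2\big)\le C\big(&|g^\perp|^2+|j|^2+|S_-|_{\rm m}^2\\&+\varepsilon^2\kappa|f|^2+\varepsilon^2|\partial_tr|^2+\varepsilon^4|S_+|_{\rm m}^2\big).
\end{aligned}\tag{3.14}
$$

*Proof.* By (2.5),

$$
\varepsilon\partial_t(i\xi\psi)=\frac{\xi(\xi\cdot j)}{|\xi|^2}-i\varepsilon\xi\,\partial_t\phi .\tag{3.15}
$$

Pair (2.4) with $g$ and (3.15) with $i\xi\psi$, and add. The terms containing $\partial_t\phi$ cancel because $n_g=|\xi|^2\psi$. This gives (3.13).

The last four equations of (3.12) hold for $g$, with $\partial_t,\phi,S$ replaced by $\varepsilon\partial_t,-\psi,S_-$. Since $|\partial_tm_f|\lesssim|\xi||f|+|S_+|_{\rm m}$, we obtain

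$$
\varepsilon\partial_tj+\langle\xi\rangle^2i\xi\psi=O\big(|\xi||q_g|+|\xi||g^\perp|+|S_-|_{\rm m}+\varepsilon^2|\xi||f|+\varepsilon^2|S_+|_{\rm m}\big).
$$

Take

$$
I_-=\langle\xi\rangle^{-2}\operatorname{Re}\big(\Lambda_g\cdot\overline{i\xi q_g}\big)+\eta\operatorname{Re}\big(j\cdot\overline{i\xi\psi}\big).
$$

Differentiate it, using (3.15), $|m_g|\le|j|+\varepsilon|f|$ and $|\xi\partial_t\phi|\lesssim\kappa|f|+|\partial_tr|$. The cross term $\eta|\xi\psi||\xi||q_g|$ equals $\eta\langle\xi\rangle|\xi\psi|\,\kappa^{1/2}|q_g|$, and it is absorbed for small $\eta$. Young's inequality gives (3.14). ∎

Define

$$
\begin{aligned}
y^2&=|g^\perp|_\nu^2+|j|^2+\kappa|Pg|^2+\langle\xi\rangle^2|\xi\psi|^2,\\
d&=|f^\perp|_\nu^2+\kappa|Pf|^2+\varepsilon^{-1}\big(y^2+[f\oplus g]^2\big)+\varepsilon|\theta|^2,\\
\sigma^2&=|\partial_tr|^2+|N_+|_{\rm m}^2+\varepsilon^{-1}\big(|N_-|_{\rm m}^2+[H]^2\big).
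\end{aligned}
$$

Note that $d\gtrsim\kappa e$.

**Proposition 3.6.** *For small $\varepsilon$ there is a quadratic form $\tilde e\simeq e$ such that*

$$
\partial_t\tilde e+c\,d\le2\operatorname{Re}\mathcal P+C\sigma^2,\tag{3.16}
$$

*where*

$$
\mathcal P=-\partial_tr\,\overline{(n_f+n_g-\phi)}+\langle N_+,f\rangle+\varepsilon^{-1}\langle N_-,g\rangle .
$$

*Proof.* Add (3.10) and (3.13). The terms $i\xi\psi\cdot\overline{m_f}$ cancel. By (3.1), the ion–electron collisions contribute

$$
-\varepsilon^{-1}[f\oplus g]^2-\varepsilon^{-1}\operatorname{Re}[H,f\oplus g].
$$

Using (2.1) and (3.7), we control every term of $d$ except $\kappa|Pf|^2$, $\varepsilon^{-1}\kappa|Pg|^2$ and $\varepsilon^{-1}\langle\xi\rangle^2|\xi\psi|^2$.

These are supplied by (3.11) and (3.14), since $\kappa|Pg|^2\lesssim\kappa|q_g|^2+|\xi|^4|\psi|^2+|j|^2+\varepsilon^2\kappa|f|^2$. By (3.5),

$$
|S_+|_{\rm m}\lesssim(\varepsilon d)^{1/2}+\sigma,\qquad |S_-|_{\rm m}\lesssim[f\oplus g]+\varepsilon^{1/2}\sigma .\tag{3.17}
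$$

Thus $\tilde e=e+\eta(I_++I_-)$ satisfies (3.16), if first $\eta$ and then $\varepsilon$ is chosen small. ∎

## 4. The nonlinear problem for the bVPB system

### 4.1. Energy estimates

Put $\mathcal E=\|f\|_{H^2}^2+\|g\|_{H^2}^2+\|\nabla\psi\|^2$ and $\mathcal D=\mathcal D_0+\mathcal D_1+\mathcal D_2$. Here $\mathcal D_0=\int\langle\xi\rangle^4d\,d\xi$, and for $k=1,2$,

$$
\mathcal D_k=\sum_{|\alpha|\le2-k}\Big(\|\partial_x^\alpha\nabla_v^kf^\perp\|_\nu^2+\varepsilon^{-1}\|\partial_x^\alpha\nabla_v^kg^\perp\|_\nu^2+\varepsilon^{-1}\big\|[\partial_x^\alpha\nabla_v^kf^\perp\otimes M]\big\|^2\Big).
$$

Also write $\lvert\!\lvert\!\lvert h\rvert\!\rvert\!\rvert^2=\sum_{|\mu|\le2}\|\partial^\mu h^\perp\|_\nu^2+\|\nabla Ph\|_{H^1_x}^2$. We assume that $\mathcal E$ is small. Then $\|\phi\|_{H^4_x}+\|\nabla\Phi\|_{H^3_x}\lesssim\mathcal E^{1/2}$, and by (2.5),

$$
\begin{aligned}
\lvert\!\lvert\!\lvert f\rvert\!\rvert\!\rvert+\|\nabla\phi\|_{H^3_x}+\|\partial_t\phi\|_{H^3_x}&\lesssim\mathcal D^{1/2},\\
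\lvert\!\lvert\!\lvert g\rvert\!\rvert\!\rvert+\|\nabla\psi\|_{H^3_x}+\|j\|_{H^2_x}&\lesssim(\varepsilon\mathcal D)^{1/2}.
\end{aligned}\tag{4.1}
$$

We need one product estimate: for $|\mu|+|\mu'|\le2$,

$$
\big\|\,|\partial^\mu h_1|\,|\partial^{\mu'}h_2|_\nu\big\|_{L^2_x}\lesssim\|h_1\|_{H^2}\,\lvert\!\lvert\!\lvert h_2\rvert\!\rvert\!\rvert .\tag{4.2}
$$

For $\mu'=0$ use $L^2\times L^\infty$, and for $|\mu'|=1$ use $L^3\times L^6$. For $|\mu'|=2$ use $L^\infty\times L^2$, except for pure velocity derivatives of $Ph_2$, where $L^3\times L^6$ applies.

**Lemma 4.1 (Spatial derivatives).**

$$
\frac d{dt}\int\langle\xi\rangle^4\tilde e\,d\xi+c\mathcal D_0\le C\mathcal E^{1/2}\mathcal D .
$$

*Proof.* By (3.2), (4.1) and (4.2),

$$
\sum_{|\alpha|\le2}\big\|[\partial_x^\alpha H]\big\|\lesssim(\varepsilon\mathcal E\mathcal D)^{1/2}.
$$

The same estimates and (2.1) give $\int\langle\xi\rangle^4\sigma^2d\xi\lesssim\mathcal E\mathcal D$. It remains to bound $\mathcal P$, which we do in physical space.

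For the top-order force terms we use

$$
\langle\nabla\Phi\cdot\nabla_vh,h\rangle=-\tfrac12\nabla\Phi\cdot\int vh^2M^{-1}dv .\tag{4.3}
$$

If $|\alpha|\ge1$, then $\|\partial_x^\alpha h\|_\nu\lesssim\lvert\!\lvert\!\lvert h\rvert\!\rvert\!\rvert$. By (4.2) and (4.3), the ion terms are $O(\mathcal E^{1/2}\mathcal D)$. The electron terms are bounded by

$$
C\varepsilon^{-1}\mathcal E^{1/2}\big(\lvert\!\lvert\!\lvert g\rvert\!\rvert\!\rvert+\|\nabla\psi\|_{H^2_x}\big)\lvert\!\lvert\!\lvert g\rvert\!\rvert\!\rvert\lesssim\mathcal E^{1/2}\mathcal D .
$$

Let $\alpha=0$. The collision terms pair only with $f^\perp$ and $g^\perp$, so (4.2) applies. The terms containing $\partial_tr$, $\nabla r=-a\nabla\phi$, $r\nabla\Phi$ and $a\nabla\psi$ are bounded in $L^3\times L^2\times L^6$. The ion force term is bounded by

$$
\|\nabla\Phi\|_{L^\infty}\|f^\perp\|_\nu^2+\|\nabla\Phi\|\,\|Pf\|_{L^3}\|Pf\|_{L^6}.
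$$

For the electron force term, parity gives

$$
\Big|\int vg^2M^{-1}dv\Big|\lesssim|g^\perp|_\nu^2+|Pg|\big(|g^\perp|+|m_g|\big).\tag{4.4}
$$

Insert $m_g=j+\varepsilon m_f$. The resulting contribution is at most a constant times

$$
\varepsilon^{-1}\|\nabla\Phi\|_{L^3\cap L^\infty}\big(\|g^\perp\|_\nu+\|Pg\|_{L^6}+\|j\|\big)^2+\|\nabla\Phi\|\,\|Pg\|_{L^6}\|m_f\|_{L^3}.
$$

All these terms are $O(\mathcal E^{1/2}\mathcal D)$ by (4.1). ∎

**Lemma 4.2 (Velocity derivatives).** *For $k=1,2$,*

$$
\frac d{dt}\sum_{|\alpha|\le2-k}\|\partial_x^\alpha\nabla_v^k(f^\perp,g^\perp)\|^2+c\mathcal D_k\le C\sum_{l<k}\mathcal D_l+C(\varepsilon^2+\mathcal E^{1/2})\mathcal D .
$$

*Proof.* Applying $I-P$ to (2.3) and (2.4) gives

$$
\begin{aligned}
(\partial_t+v\cdot\nabla+\nabla\Phi\cdot\nabla_v-L)f^\perp&=\varepsilon^{-1}Q_+(f\oplus g+H)+rLf+Q(f,f)+T_+,\\
(\varepsilon\partial_t+v\cdot\nabla-\nabla\Phi\cdot\nabla_v-L)g^\perp&=Q_-(f\oplus g+H)+aLg+Q(g,g)+T_- .
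\end{aligned}
$$

The terms $T_\pm$ consist of the commutators of $P$ with the transport operators and the projections of the $Q_\pm$ terms. Each is $M$ times a polynomial in $v$. By (3.5), the coefficients of $T_+$ and of $\varepsilon^{-1/2}T_-$ are $O(\mathcal D_0^{1/2}+(\mathcal E\mathcal D)^{1/2})$ in $H^1_x$.

Apply $\partial=\partial_x^\alpha\nabla_v^k$ and pair with $\partial f^\perp$ and $\varepsilon^{-1}\partial g^\perp$ respectively. The commutator with $v\cdot\nabla$ has $k-1$ velocity derivatives. The Leibniz rule, (2.1) and $|P\nabla_v^kh|\lesssim|h|$ give the coercivity of $L$ modulo $\sum_{l<k}\mathcal D_l$. The force terms and the quadratic terms are handled by (4.2) and (4.3). Only $Q_\pm$ remain.

For the ions, Lemma 3.3 and (3.1) give the contribution

$$
-\varepsilon^{-1}[\partial f^\perp\otimes M]^2-\varepsilon^{-1}[K_1+\partial_x^\alpha Z^kH,\ \partial f^\perp\otimes M],
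$$

where $K_1=\partial_x^\alpha Z^k(f\oplus g)-\partial f^\perp\otimes M$. The function $Z^kK_0$ from (3.6) is invariant under $\mathsf R$. So (3.2) gives

$$
[K_1]\lesssim\varepsilon\sum_{l<k}|\partial_x^\alpha\nabla_v^lf^\perp|_\nu+|\partial_x^\alpha j|+\varepsilon|\partial_x^\alpha\theta|+\sum_{l\le k}\varepsilon^l|\partial_x^\alpha\nabla_v^lg^\perp|_\nu .
$$

Thus $\varepsilon^{-1}\|[K_1]\|^2\lesssim\sum_{l<k}\mathcal D_l+\varepsilon^2\mathcal D$. In particular $\|[\partial_x^\alpha Z^k(f\oplus g)]\|^2\lesssim\varepsilon\mathcal D$. Together with (3.2) and (4.2), this gives $\|[\partial_x^\alpha Z^kH]\|^2\lesssim\varepsilon\mathcal E\mathcal D$. Young's inequality completes the ion estimate.

For the electrons, (3.6) gives $Q_-(f\oplus g)=Q_-(M\otimes g^\perp)+B_1$, where

$$
B_1=Q_-\big((f^\perp+\theta\chi)\otimes M\big)+Q_-(M\otimes j\cdot wM).
$$

The first term is controlled by (3.8). By (3.3) and (3.9),

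$$
|\partial B_1|_-\lesssim\varepsilon|\partial_x^\alpha f^\perp|+\varepsilon|\partial_x^\alpha\theta|+|\partial_x^\alpha j|,
$$

so $\|\partial B_1\|_-^2\lesssim\varepsilon\mathcal D_0$. The same decomposition, with (3.9) and (4.2), gives $\|\partial Q_-H\|_-^2\lesssim\varepsilon\mathcal E\mathcal D$. This completes the proof. ∎

Combine Lemma 4.1 with the cases $k=1,2$ of Lemma 4.2, using weights $1\gg\eta_1\gg\eta_2$. For small $\varepsilon$ and $\mathcal E$, we obtain a functional $\tilde{\mathcal E}\simeq\mathcal E$ with

$$
\frac d{dt}\tilde{\mathcal E}+c\mathcal D\le0 .\tag{4.5}
$$

For fixed $\varepsilon$, local solutions are constructed by the standard iteration, as in [9], in the unknowns $F_\pm-M$. One keeps the linearized operator implicit and takes the force coefficient and the quadratic collision terms from the previous step. By (2.1), (3.2) and Lemma 3.3, the quadratic terms are absorbed by the $\nu$-weighted dissipation and the form $[\cdot]^2$, under a smallness condition independent of $\varepsilon$. Lower-order terms affect only the length of the time step. The $L^2$ estimate for differences gives convergence and uniqueness. Nonnegativity propagates as usual and is not used below.

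Hence (4.5) gives a global solution with

$$
\sup_t\mathcal E+\int_0^\infty\mathcal D\,dt\lesssim\delta^2 .
$$

### 4.2. Convergence rates

**Proposition 4.3.** *We have $\mathcal E(t)\lesssim\delta^2(1+t)^{-3/2}$. Moreover, uniformly in $\xi$,*

$$
\sup_te+\int_0^\infty(d+\sigma^2)\,dt\lesssim\delta^2 .\tag{4.6}
$$

*Proof.* Let $\lambda(T)=\delta+\sup_{t\le T,\,\xi}\tilde e^{1/2}$. For fixed $\varepsilon$, the sources in (3.16) are bounded in $L^1_x$, in the norms used there, by $C_\varepsilon(\mathcal E+(\mathcal E\mathcal D)^{1/2})$. So $\lambda$ is finite and continuous. We work on $[0,T]$.

*Step 1: Fourier splitting.* Since $d\gtrsim\kappa e$, we have $\rho^2\mathcal E\lesssim\mathcal D+\rho^5\lambda^2$ for $0<\rho\le1$. Take $\rho^2=A/(A+t)$ with $A$ large. Then (4.5) gives

$$
\frac d{dt}\big((A+t)^2\tilde{\mathcal E}\big)+c(A+t)^2\mathcal D\lesssim\lambda^2(A+t)^{-1/2}.
$$

Thus $\mathcal E\lesssim\lambda^2(1+t)^{-3/2}$. Summing over dyadic time intervals also gives $\int\mathcal D^{1/2}dt\lesssim\lambda$. Therefore $G=\lambda\mathcal D^{1/2}+\mathcal E$ satisfies

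$$
\|G\|_{L^1_t}+\|G\|_{L^2_t}\lesssim\lambda^2 .
$$

*Step 2: the sources.* Because $|\xi|^{-1}\in L^2_{\rm loc}(\mathbb R^3)$,

$$
\|A_1*A_2\|_{L^\infty}\lesssim\big(\|A_1\|_{L^\infty}+\|A_1\|_{L^2}\big)\|\kappa^{1/2}A_2\|_{L^2}.\tag{4.7}
$$

We apply (4.7) to $\nabla\Phi\cdot\nabla_vg$, to $Q(g,g)$, and to the part $|f+\phi M||g|_\nu$ of the bound (3.2) for $H$. In each case $A_2$ comes from $g$. All other products are bounded in $L^1_x$ by the Cauchy–Schwarz inequality. Using (4.1), we get

$$
|\widehat{\partial_tr}|+|\widehat{N_+}|_-\lesssim G,\qquad |\widehat{N_-}|_-+[\widehat H]\lesssim\varepsilon^{1/2}G .\tag{4.8}
$$

In particular $\sigma\lesssim G$.

Now write $g=g^\perp+n_gM+(j+\varepsilon m_f)\cdot vM+q_g\chi$, and recall that $N_-$ has zero mass. It follows that

$$
|\mathcal P-\mathcal J|\lesssim G\,(d^{1/2}+e^{1/2}),\qquad \mathcal J=-\sqrt{2/3}\;\varepsilon^{-1}\,\widehat{\nabla\Phi\cdot m_g}\;\overline{\widehat{q_g}} .
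$$

For $|\xi|\ge1$ we have $|\widehat{q_g}|\lesssim(\varepsilon d)^{1/2}$, so $|\mathcal J|\lesssim Gd^{1/2}$.

*Step 3: the Joule term for $|\xi|\le1$.* By (2.5), $\varepsilon^{-1}\operatorname{div}j=\Delta\partial_t\phi-\partial_tn_g$. Hence

$$
\begin{aligned}
\varepsilon^{-1}\nabla\Phi\cdot m_g={}&\big(\nabla\Phi\cdot m_f+\varepsilon^{-1}\nabla\psi\cdot j-\phi\Delta\partial_t\phi-n_g\partial_t\phi\big)\\&+\varepsilon^{-1}\operatorname{div}(\phi j)+\partial_t(\phi n_g).
\end{aligned}
$$

The bracket is $O(G+\mathcal D)$ in $L^1_x$. The divergence contributes $O(Gd^{1/2})$ to $\mathcal J$, because $\|\phi j\|_{L^1}\lesssim\varepsilon^{1/2}G$ and $|\xi||\widehat{q_g}|\lesssim(\varepsilon d)^{1/2}$.

We integrate the last term by parts in time. We have $\|\phi n_g\|_{L^1}\lesssim\min(\delta^2,\varepsilon^{1/2}G)$. The equation for $q_g$ and (3.17) give $|\partial_t\widehat{q_g}|\lesssim\varepsilon^{-1/2}(d^{1/2}+G)$. So this term contributes

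$$
O(\delta^2\lambda)+O\Big(\int G\,(d^{1/2}+G)\,dt\Big).
$$

Integrating (3.16), we conclude that

$$
\sup_{t\le T}e+\int_0^Td\,dt\lesssim\delta^2+\lambda^3+\lambda^4 .
$$

By continuity, $\lambda\lesssim\delta$ for all $T$, and the proposition follows. ∎

*Proof of Theorem 2.1.* The first estimate follows from Proposition 4.3. The second follows from (4.1), Sobolev's inequality and $\int_0^\infty\mathcal D\,dt\lesssim\delta^2$. ∎

## 5. The mVPB limit

Write $F=(1+r^0)M+f^0$, with $a^0,r^0$ defined from $\phi^0=\Phi^0$. Then $f^0$ solves (2.3) with $g=\psi=0$ and without the $Q_+$ terms. Section 4 applies after deleting the electron terms, with Lemma 3.4 in place of Proposition 3.6. It also applies with four derivatives in place of two, since only the Leibniz rule and Sobolev product estimates are then involved. Consequently

$$
\sup_t\|f^0\|_{H^4}^2+\int_0^\infty\|f^0\|_{H^4}^2\,dt\lesssim\delta^2,\qquad \|f^0(t)\|\lesssim\delta(1+t)^{-3/4}.\tag{5.1}
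$$

The bounds (4.6) and (4.8) hold for $f^0$ as well. In particular, for $|\xi|\le1$,

$$
\int_0^\infty\big(e+|\hat f|_\nu^2+|\widehat{f^0}|_\nu^2\big)\,dt\lesssim\delta^2|\xi|^{-2}.\tag{5.2}
$$

### 5.1. Estimates for the electrons

For general data, Section 4 gives

$$
\|y\|_{L^2_{t,\xi}}+\sup_\xi\|y\|_{L^2_t}\lesssim\delta\varepsilon^{1/2}.\tag{5.3}
$$

For prepared data we can do better.

**Lemma 5.1.** *If $g(0)=0$, then*

$$
\sup_t\big(\|g\|+\|\nabla\psi\|\big)\lesssim\delta\varepsilon^{1/2},\qquad\|y\|_{L^2_{t,\xi}}\lesssim\delta\varepsilon,\tag{5.4}
$$

$$
\|y(\cdot,\xi)\|_{L^2_t}\lesssim\delta\big(\varepsilon^{3/4}+\varepsilon|\xi|^{-1}\big)\qquad(|\xi|\le1).\tag{5.5}
$$

*Proof.* Lemma 3.2 with $f=0$ gives $\langle\!\langle g\rangle\!\rangle\simeq[M\otimes g]+|g^\perp|_\nu$. By (3.1) and (3.5),

$$
|\langle Q_-(f\otimes M),h\rangle|\lesssim\varepsilon|f|_\nu\langle\!\langle h\rangle\!\rangle .
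$$

Let $z$ be the norm of $Q_-H$ dual to $\langle\!\langle\cdot\rangle\!\rangle$, and put $f_*=f+\phi M$. Then, pointwise in $x$,

$$
z\lesssim|a|\big(\varepsilon|f|_\nu+\langle\!\langle g\rangle\!\rangle\big)+|f_*||g|_\nu+\varepsilon^{1/2}|f_*|_\nu|g| .\tag{5.6}
$$

In Fourier variables the same bound holds with convolutions in place of products.

Combine (3.13) and (3.14), using $|j|\le|m_g|+\varepsilon|f|$. In Fourier variables we obtain

$$
\begin{aligned}
\partial_t(e_-+\eta I_-)+c\varepsilon^{-1}\big(y^2+\langle\!\langle g\rangle\!\rangle^2\big)\le{}&C\varepsilon(e+d+\sigma^2)+C\varepsilon^{-1}\big(z^2+|N_-|_{\rm m}^2\big)\\&+2\varepsilon^{-1}\operatorname{Re}\langle N_-,g\rangle .
\end{aligned}\tag{5.7}
$$

The form $e_-+\eta I_-$ vanishes at $t=0$ and is at least $ce_--C\varepsilon^2|f|^2$.

Integrate (5.7) in $\xi$, and put $Y^2=\int(y^2+\langle\!\langle \hat g\rangle\!\rangle^2)\,d\xi$. Splitting $g$ at frequency $1$ shows that $|g|_\nu$ is $O(Y)$ in $L^2_x+L^6_x$. The functions $|f_*|$, $|g|$, $a$ and $\nabla\Phi$ are $O(\delta)$ in $L^3_x\cap L^\infty_x$. Also $\sup_x|f_*|_\nu\lesssim\mathcal D^{1/2}$. By (4.3), (4.4) and (5.6), the right side is therefore at most

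$$
C\varepsilon(\mathcal E+\mathcal D)+C\delta\varepsilon^{-1}Y^2+C\mathcal D\|g\|^2 .
$$

Since $\int(\mathcal E+\mathcal D)\,dt\lesssim\delta^2$, Gronwall's inequality gives (5.4) and $\|Y\|_{L^2_t}\lesssim\delta\varepsilon$.

Next fix $|\xi|\le1$. Integration by parts gives $|\nabla_vh|^2\lesssim|h||h|_2$. Interpolating between (5.4) and (4.1), we get $\|\nabla_vg^\perp\|_{L^2_{t,x}X}\lesssim\delta\varepsilon^{3/4}$. Estimating the products as in (4.8), and using (5.4) for the last term of (5.6), we find

$$
\big\||\widehat{N_-}|_-\big\|_{L^2_t}\lesssim\delta^2\varepsilon^{3/4},\qquad \|z(\cdot,\xi)\|_{L^2_t}+\big\|\widehat{\nabla\Phi\cdot m_g}\big\|_{L^2_t}\lesssim\delta^2\varepsilon .
$$

Moreover,

$$
|\langle\widehat{N_-},\hat g\rangle|\lesssim|\widehat{N_-}|_-\langle\!\langle\hat g\rangle\!\rangle+\big|\widehat{\nabla\Phi\cdot m_g}\big|\,|\xi|^{-1}y .
$$

Integrate (5.7) in time and use (4.6), (5.2) and Young's inequality. This gives (5.5). ∎

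### 5.2. Convergence rates

*Proof of Theorem 2.2.* Let $\varsigma=1/2$ for general data and $\varsigma=3/4$ if $g(0)=0$. Put $h=f-f^0$ and $\phi_h=\phi-\phi^0$. Then $h(0)=0$ and

$$
\partial_th+v\cdot\nabla h-v\cdot\nabla\phi_hM-Lh-\varepsilon^{-1}Q_+(h\otimes M)=S+R_1+R_2,
$$

where

$$
\begin{aligned}
S={}&(1+r)\big(v\cdot\nabla\psi\,M+\varepsilon^{-1}Q_+(M\otimes g)\big)-\nabla\psi\cdot\nabla_vf^0+\varepsilon^{-1}Q_+\big(f^0\otimes(e^{-\phi}M+g)\big),\\
R_1={}&-(\partial_t+v\cdot\nabla)(r-r^0)M+v\cdot(r\nabla\phi-r^0\nabla\phi^0)M-\nabla\phi_h\cdot\nabla_vf^0,\\
R_2={}&-\nabla\Phi\cdot\nabla_vh+rLf-r^0Lf^0+Q(f,f)-Q(f^0,f^0)+\varepsilon^{-1}Q_+\big(h\otimes(aM+g)\big).
\end{aligned}
$$

Set

$$
\mathcal D_h=\|h^\perp\|_\nu^2+\|\kappa^{1/2}P\hat h\|^2+\varepsilon^{-1}\big\|[h\otimes M]\big\|^2,\qquad W=\mathcal D+\|f^0\|_{H^4}^2 .
$$

Then $\int_0^\infty W\,dt\lesssim\delta^2$.

*Step 1: the terms $R_1$ and $R_2$.* Subtracting the equations (2.5) for $\phi$ and $\phi^0$ gives

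$$
(e^{-\phi}-\Delta)\partial_t\phi_h=\operatorname{div}m_h-(a-a^0)\partial_t\phi^0 .
$$

Hence $\|\partial_t\phi_h\|+\|\nabla\phi_h\|+\|\phi_h\|_{L^6}\lesssim\mathcal D_h^{1/2}$. Each term of $R_1$ is one of these three quantities times a coefficient of size $O(\min(\delta,W^{1/2}))$. The coefficient is measured in $L^\infty_x$ for the first two and in $L^3_x$ for the third. Thus

$$
\|R_1\|\lesssim\min(\delta,W^{1/2})\,\mathcal D_h^{1/2}.
$$

For the force term in $R_2$, use (4.3) and split $Ph$ at frequency $1$. The high part is controlled by $\mathcal D_h$. The low part is $O(\|h\|)$ in $L^3_x$ and $O(\mathcal D_h^{1/2})$ in $L^6_x$.

The terms with $L$ and $Q$ pair only with $h^\perp$. We bound them by (2.1), taking $f$ and $f^0$ in $L^\infty_x$. For the last term of $R_2$ we use (3.1), (3.2) and $\sup_x|g|_\nu\lesssim(\varepsilon W)^{1/2}$. Altogether, with $R=R_1+R_2$,

$$
\Big|\int\langle R,h-\phi_hM\rangle\,dx\Big|+\big\||R|_{\rm m}\big\|^2\lesssim\delta\mathcal D_h+W^{1/2}\|h\|\mathcal D_h^{1/2}+W\|h\|^2 .
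$$

Lemma 3.4 and (3.5) now give a functional $\mathcal E_h\simeq\|h\|^2$ such that

$$
\frac d{dt}\mathcal E_h+c\mathcal D_h\le CW\mathcal E_h+C\|S\|_-^2+C\int_{|\xi|\le1}|P\hat S||P\hat h|\,d\xi .\tag{5.8}
$$

*Step 2: the source $S$.* Let $B=\|y\|_{L^2_\xi}+\varepsilon(\mathcal E^{1/2}+\|f^0\|_{H^4})$. By (5.1), (5.3) and (5.4), $\|B\|_{L^2_t}\lesssim\delta\varepsilon^\varsigma$. From (3.4),

$$
\varepsilon^{-1}|Q_+(f^0\otimes g)|_-\lesssim|f^0|_2\big(|g^\perp|_\nu+|m_g|\big)+\varepsilon|f^0|_3|g| .
$$

With (3.4) and (3.5), this shows that $\|S\|_-\lesssim B$. It also shows that the nonlinear terms of $S$ are $O(\delta B)$ in $L^1_x$.

By (3.1) and (3.4), $|PQ_+(f^0\otimes M)|\lesssim\varepsilon^2|f^0|_\nu$. Hence

$$
|P\hat S|\lesssim y+\varepsilon e^{1/2}+\varepsilon|\widehat{f^0}|_\nu+\delta B .
$$

By (5.2), (5.3) and (5.5), for $|\xi|\le1$,

$$
\|P\hat S\|_{L^2_t}\lesssim\delta\big(\varepsilon^\varsigma+\varepsilon|\xi|^{-1}\big).
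$$

*Step 3: conclusion.* Split the last integral in (5.8) at $|\xi|=\varepsilon^{1/2}$. On the outer region we apply Young's inequality and absorb $|\xi|^2|P\hat h|^2$ into $\mathcal D_h$. The time integral of what remains is at most

$$
C\delta^2\int_{\varepsilon^{1/2}\le|\xi|\le1}\big(\varepsilon^{2\varsigma}+\varepsilon^2|\xi|^{-2}\big)|\xi|^{-2}\,d\xi\lesssim\delta^2\big(\varepsilon^{2\varsigma}+\varepsilon^{3/2}\big).
$$

On the inner region, (5.2) gives $\|P\hat h\|_{L^2_t}\lesssim\delta/|\xi|$. The contribution is at most

$$
C\delta^2\int_{|\xi|\le\varepsilon^{1/2}}\big(\varepsilon^\varsigma+\varepsilon|\xi|^{-1}\big)|\xi|^{-1}\,d\xi\lesssim\delta^2\varepsilon^{3/2}.
$$

Gronwall's inequality gives $\sup_t\|h\|\lesssim\delta\varepsilon^\varsigma$. Since $F_+-F=h+(r-r^0)M$, the ion estimates follow. The estimates for the electrons and the field then follow from (5.4). ∎

### 5.3. Optimality

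*Proof of Theorem 2.3.* Let $T=K/\varepsilon$, with $K\ge1$ to be chosen, and consider the shell

$$
\frac{\varepsilon^{1/2}}{2K}\le|\xi|\le\frac{\varepsilon^{1/2}}K .
$$

For small $\varepsilon$ it lies in $\{\varepsilon\le|\xi|\le\min(1,r_0)\}$. Let $\mathsf A$ denote the time average over $[T,2T]$.

For the bVPB system, the definition of $d$ and $|\xi|\ge\varepsilon$ give

$$
|\widehat{q_f}|^2\le2|\hat\theta|^2+2|\widehat{q_g}|^2\lesssim d/\varepsilon .
$$

By (4.6),

$$
|\mathsf A\widehat{q_f}|\lesssim\delta K^{-1/2}.\tag{5.9}
$$

For the mVPB system, let $n,m,q$ be the moments of $\widehat{f^0}$, and put $s=q-\sqrt{2/3}\,n$. In (3.12), the source is $O(\delta^2)$ in $L^1_t$ by (4.8), and $\widehat{f^0}{}^\perp$ is $O(\delta)$ in $L^2_t$ by (4.6). The terms $\xi\cdot m$ cancel in the equation for $s$. Therefore

$$
|s(t)-s(0)|\lesssim\delta|\xi|T^{1/2}+\delta^2\lesssim\delta\big(K^{-1/2}+\delta\big)\qquad(t\le2T).
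$$

Averaging the momentum equation and dividing by $|\xi|$ gives

$$
\big|\mathsf A\big(2n+\sqrt{2/3}\,q\big)\big|\lesssim\delta\big((|\xi|T)^{-1}+T^{-1/2}+|\xi|^2\big)\lesssim\delta\varepsilon^{1/2}.
$$

Eliminating $\mathsf An$ from these two relations, we obtain

$$
\mathsf Aq=\tfrac34s(0)+O\big(\delta(K^{-1/2}+\delta+\varepsilon^{1/2})\big).\tag{5.10}
$$

By hypothesis, $|s(0)|\ge d_0\delta/\sqrt6-C\delta^2$. Choose $K$ large, and then $\delta$ and $\varepsilon$ small. Then (5.9) and (5.10) give $|\mathsf A\widehat{q_h}|\ge c\,d_0\delta$ throughout the shell.

The shell has volume $cK^{-3}\varepsilon^{3/2}$, and $q_h=\langle F_+-F,\chi\rangle$. Plancherel's theorem and Minkowski's inequality therefore give

$$
\max_{T\le t\le2T}\|F_+(t)-F(t)\|\ge c\,\delta\varepsilon^{3/4},
$$

with $c$ depending on $d_0$. On the same interval, $\|F(t)-M\|\lesssim\delta\varepsilon^{3/4}$ by (5.1). This proves both assertions. ∎
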